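\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qn}[thm]{Question}
\newtheorem*{defn*}{Definition}

\newcommand{\G}{\boldsymbol{G}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\y}{\boldsymbol{y}}

\title{A short proof of the Erd\H{o}s--Szekeres theorem for multidimensional arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Szekeres showed that among any $n^2$ distinct real numbers written in a row some $n$ are monotone. Fishburn and Graham extended this to $d$-dimensional arrays, and Buci\'c, Sudakov and Tran proved that a double exponential side length suffices when $d=2,3$, and a triple exponential one in general. We prove their theorem, including its constants, by one short induction which uses only the pigeonhole principle and the one-dimensional result. It gives the bound $2^{2^{(2+o(1))n^{d-1}}}$ in every dimension. By changing the last step we also obtain $2^{n^{O_d(n^{d-2})}}$, which improves the known bounds for all $d\ge 3$.
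\end{abstract}

\section{Introduction}

One of the oldest results of Ramsey theory, proved by Erd\H{o}s and Szekeres \cite{ES35} in 1935, guarantees a monotone subsequence with $n$ terms in every sequence of more than $(n-1)^2$ distinct reals. This paper concerns its extension to higher dimensions due to Fishburn and Graham \cite{FG93}. By a $d$-dimensional \emph{array} of size $|A_1|\times\dots\times|A_d|$ we mean an injective real function on a \emph{grid} $A_1\times\dots\times A_d$, where each $A_i$ is a finite non-empty set of integers. Restricting each $A_i$ to a subset gives a \emph{subgrid} and a \emph{subarray}.

\begin{defn*}[Monotone array]
An array is monotone if, for every $i$, it either increases along all lines parallel to the $i$-th axis or decreases along all of them.
\end{defn*}

Thus the left array below is monotone. The right one is not, because its top row runs against the other two.
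\begin{center}
\begin{tabular}{|c|c|c|}\hline 5&3&1\\\hline 7&6&2\\\hline 9&8&4\\\hline\end{tabular}
\qquad\qquad
\begin{tabular}{|c|c|c|}\hline 3&2&1\\\hline 4&5&6\\\hline 7&8&9\\\hline\end{tabular}
\end{center}

Write $M_d(n)$ for the least $N$ such that a monotone subarray of size $n\times\dots\times n$ can be found in every $d$-dimensional array of size $N\times\dots\times N$. Fishburn and Graham proved that this number is finite, with bounds of Ackermann type. Buci\'c, Sudakov and Tran \cite{BST} brought these down to a tower of bounded height.

\begin{thm}[Buci\'c, Sudakov and Tran]\label{thm:BST}
\leavevmode
\begin{enumerate}
\item[(i)] $M_2(n)\le 2^{2^{(2+o(1))n}}$,
\item[(ii)] $M_3(n)\le 2^{2^{(2+o(1))n^2}}$,
\item[(iii)] $M_d(n)\le 2^{2^{2^{O_d(n^{d-1})}}}$ for $d\ge 4$.
\end{enumerate}
\end{thm}

In \cite{BST} each of the three parts has its own argument. Gir\~ao, Kronenberg and Scott \cite{GKS} later showed that $M_d(n)\le 2^{n^{O_d(n^{d-1})}}$, and a short note of Mubayi \cite{Mub} gives $2^{2^{O_d(n^{d-1})}}$.\footnote{We could not verify one step in the version of \cite{Mub} dated 4 January 2025. The greedy selection there does not appear to control the comparison of two points on a line when a fixed coordinate of the line is selected after both positions on it. We do not rely on that result, and Theorem \ref{thm:main} confirms the bound on $M_d(n)$.} As stated, neither bound implies (i) or (ii). For $d=2$, Lichev \cite{Lic} sharpened (i) slightly, and \c{C}i\c{c}eksiz, Jin, R\"aty and Tomon \cite{CJRT} proved the exponential bound $M_2(n)\le 2^{O(n^4\log^2 n)}$.

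The three arguments for general $d$ all have two stages. The first finds a large subarray with some intermediate structure. The second extracts a monotone subarray from it by another theorem: a Zarankiewicz-type result for hypergraphs, going back to Erd\H{o}s \cite{Erd64}, in \cite{BST,Mub}, and a density lemma with its own induction in \cite{GKS}. Our proof has a single stage and needs no such theorem. It gives the following statement, which contains all three parts of Theorem \ref{thm:BST}.

\begin{thm}\label{thm:main}
For every $d\ge 2$ we have $M_d(n)\le 2^{2^{(2+o(1))n^{d-1}}}$.
\end{thm}

The simplification comes from the induction hypothesis. We ask for a small subarray which still contains a monotone subarray inside one colour class, however its points are later coloured. This property passes directly from one dimension to the next. The individual moves are borrowed. Matching layers by the position and the ordering of a subarray, and labelling lines by the position of a monotone subsequence, both appear in \cite{GKS}. The greedy choice of heights is the classical one from Ramsey theory (see \cite{ER52}), and Mubayi \cite{Mub} used it in this problem to replace comparisons by a colouring of points.

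The same induction, with a different choice of heights in the last dimension, saves almost a factor of $n$ in the top exponent.

\begin{thm}\label{thm:better}
For every $d\ge 2$ we have $M_d(n)\le 2^{n^{O_d(n^{d-2})}}$.
\end{thm}

For $d=2$ this recovers the exponential bound of \cite{CJRT}, with a larger power of $n$. For $d\ge3$ it is, to our knowledge, new.

\medskip
\noindent\textbf{Notation and organisation.}
Section \ref{sec:monotone} contains the whole proof of Theorem \ref{thm:main}, and hence of Theorem \ref{thm:BST}. The extra step needed for Theorem \ref{thm:better} is in Section \ref{sec:better}, and we end with a few remarks.

Throughout, $n\ge2$, $[N]=\{1,\dots,N\}$ and logarithms are binary. In asymptotic statements $d$ is fixed and $n\to\infty$. Grids and their points are set in bold. If $f$ is an array on $\G\times H$ with $H\subseteq\mathbb Z$, we call $h\in H$ a \emph{height}, $f(\cdot,h)$ the \emph{layer} at height $h$, and $\{\y\}\times H$ the \emph{line above} $\y\in\G$. Two injective real functions are \emph{alike} on a set if they put its elements in the same order.

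\section{Monotone arrays}\label{sec:monotone}

\subsection{Preliminaries}

\begin{defn*}[Robust array]
An array is $r$-robust if every colouring of its grid with $r$ colours has a monochromatic $n\times\dots\times n$ subgrid on which the array is monotone.
\end{defn*}

Our goal is a $1$-robust subarray. Every sequence of length $rn^2$ is $r$-robust, since we can apply the Erd\H{o}s--Szekeres theorem to the largest colour class. The next lemma adds a dimension in exchange for colours.

\begin{lem}[Stacking]\label{lem:stack}
Let $k=2rn$ and $s=2r\binom kn$. Suppose that $f$ is an array on $\G\times H$ whose layers are $s$-robust and alike on $\G$, and that $|H|\ge 2^{k|\G|}$. Then $f$ is $r$-robust on $\G\times K$ for some $K\subseteq H$ of size $k$.
\end{lem}

\begin{proof}
Put $H_0=H$. For $j=1,\dots,k$ let $h_j=\min H_{j-1}$, classify the other heights $h\in H_{j-1}$ by the set $\{\y\in\G: f(\y,h)>f(\y,h_j)\}$, and let $H_j$ be a largest class. Then $|H_j|\ge 2^{(k-j)|\G|}$ by induction, so the process does not stop early. Let $K=\{h_1,\dots,h_k\}$. Each point $(\y,h_j)$ is either \emph{low}, with a smaller value than all of $\{\y\}\times H_j$, or \emph{high}, with a larger value than all of it. Hence on each line of $\G\times K$ the low points increase and the high points decrease.

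Now colour $\G\times K$ with $r$ colours. Among the $2rn$ points above $\y\in\G$ there are $n$ of one colour which are all low or all high. Label $\y$ by their set of heights, their colour, and the word ``low'' or ``high''. There are $s$ possible labels. As the layers are $s$-robust and alike, there is an $n\times\dots\times n$ subgrid $\B\subseteq\G$ with a constant label, on which all layers are monotone in the same directions. If $I$ is the set of heights in that label, then $\B\times I$ is monochromatic and $f$ is monotone on it.
\end{proof}

\subsection{Proof of the main result}

Given $d,r\ge1$, start from $r_d=r$ and define the numbers which repeated stacking requires:
\begin{equation}\label{eq:par}
k_i=2r_in,\quad r_{i-1}=2r_i\binom{k_i}{n}\quad (i=d,\dots,2),\qquad k_1=r_1n^2 .
\end{equation}
Write $v=k_1\cdots k_d$ and $w=1+k_2+\dots+k_d$.

\begin{lem}\label{lem:robust}
Every $d$-dimensional array with all sides equal to $(2v)^{vw^{d-1}}$ has an $r$-robust subarray of size $k_1\times\dots\times k_d$.
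\end{lem}

\begin{proof}
Let $N_i=(2v)^{vw^{i-1}}$. We show by induction on $i\le d$ that every array on $[k_1]\times[N_i]^{i-1}$ has an $r_i$-robust subarray of size $k_1\times\dots\times k_i$. This suffices because $k_1\le N_d$. For $i=1$ the whole array is $r_1$-robust.

Let $i\ge 2$. Each of the $N_i$ layers has an $r_{i-1}$-robust subarray of size $k_1\times\dots\times k_{i-1}$ inside $[k_1]\times[N_{i-1}]^{i-2}$. The first side of its grid $\G$ is all of $[k_1]$, so there are at most $N_{i-1}^{w-1}$ choices for $\G$. There are at most $v^v$ ways to order $\G$. Hence some $\G$ and some order of it are shared by at least
\[
\frac{N_i}{N_{i-1}^{w-1}\,v^v}=\frac{N_{i-1}}{v^v}\ge 2^v\ge 2^{k_i|\G|}
\]
layers. Apply Lemma \ref{lem:stack} to these layers, with $r_i$, $k_i$, $r_{i-1}$ in the roles of $r$, $k$, $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $r=1$ in Lemma \ref{lem:robust}, so that $M_d(n)\le(2v)^{vw^{d-1}}$. Here $k_d=2n$, $r_{d-1}\le 2\cdot4^n$ and $r_{i-1}\le(2nr_i)^{n+1}$. Therefore $\log r_i$ and $\log k_i$ are at most $(2+o(1))n^{d-i}$ for $1\le i<d$. So $\log v\le(2+o(1))n^{d-1}$ and $\log w=o(n^{d-1})$, and
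\[
\log\log M_d(n)\le \log v+(d-1)\log w+\log\log(2v)\le(2+o(1))n^{d-1}.\qedhere
\]
\end{proof}

\section{A better bound}\label{sec:better}

In the proof above, the last dimension uses about $4^n$ labels. We now reduce this to $O(n^2)$, by finding about $n^2$ heights which the lines order in only about $n^2$ different ways.

\subsection{Preliminaries}

The two lemmas below are a streamlined form of the layered binary trees of \cite{CJRT}. The first is a one-dimensional same-type lemma in the sense of B\'ar\'any and Valtr \cite{BV98}, and its proof is the moving-knife procedure \cite{DS61}. We say that a function \emph{separates} two sets if all its values on one of them are smaller than all its values on the other.

\begin{lem}\label{lem:sep}
Let $g_1,\dots,g_m$ be injective real functions on a set $X$ with $|X|\ge p^{m+1}q$. Then $X$ has $p$ disjoint subsets of size $q$, any two of which are separated by every $g_j$.
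\end{lem}

\begin{proof}
Begin with any $p$ disjoint sets of size $p^mq$ and treat the functions in turn. It is enough to show that, for one function $g$, any $p$ disjoint sets of size $p\ell$ can be shrunk to pairwise separated sets of size $\ell$. Order the elements by $g$. Take the set whose $\ell$-th element comes first, and put aside its first $\ell$ elements. Delete the first $\ell$ elements of each other set. This leaves $p-1$ sets of size $(p-1)\ell$, all lying after the elements put aside, and we repeat with them.
\end{proof}

\begin{lem}[Few orders]\label{lem:few}
Let $m\ge1$, $t\ge0$, and let $g_1,\dots,g_m$ be injective real functions on a set $X$ with $|X|\ge2^{m(m+1)t^2}$. Then there are a set $Q\subseteq X$ of size $2^t$ and a colouring $c\colon[m]\to\{0,1\}^t$ such that $g_i$ and $g_j$ are alike on $Q$ whenever $c(i)=c(j)$.
\end{lem}

\begin{proof}
We use induction on $t$, taking a single point when $t=0$. For $t\ge1$ we have $t+(t-1)^2\le t^2$, so Lemma \ref{lem:sep} applies with $p=2^{mt}$ and $q=2^{m(m+1)(t-1)^2}$. Inside the $a$-th of the resulting sets, induction gives a set $Q_a$ of size $2^{t-1}$ and a colouring $c_a$. There are only $2^{m(t-1)}<p$ possible colourings, so $c_a=c_b$ for some $a\ne b$. Let $Q=Q_a\cup Q_b$, and let $c(j)$ be $c_a(j)$ followed by a bit which records whether $g_j$ puts $Q_a$ before or after $Q_b$. Two functions of the same colour agree on the order within $Q_a$, within $Q_b$, and between the two.
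\end{proof}

\subsection{Proof of the improved bound}

\begin{proof}[Proof of Theorem \ref{thm:better}]
Let $t=\lceil2\log n\rceil$ and $r=2^t$, so $n^2\le r\le 2n^2$. Take the parameters \eqref{eq:par} for this $r$ and for dimension $d-1$. From $r_{d-1}\le 2n^2$ and $r_{i-1}\le(2nr_i)^{n+1}$ we get $v,w\le n^{O_d(n^{d-2})}$. So both
\[
N=(2v)^{vw^{d-2}}\qquad\text{and}\qquad N'=N^{(d-1)v}\,2^{v(v+1)t^2}
\]
are at most $2^{n^{O_d(n^{d-2})}}$. It suffices to find a monotone $n\times\dots\times n$ subarray in any array $f$ on $[N]^{d-1}\times[N']$.

By Lemma \ref{lem:robust}, each layer has an $r$-robust subarray with $v$ points. List these points in increasing order of value. There are at most $N^{(d-1)v}$ possible lists, so a set $H$ of $2^{v(v+1)t^2}$ heights shares one of them. The layers at these heights are $r$-robust and alike on a common grid $\G$.

Apply Lemma \ref{lem:few} to the $v$ functions $f(\y,\cdot)$, $\y\in\G$, on $H$. We obtain a set $Q$ of $r$ heights and an $r$-colouring of $\G$. By robustness there is a monochromatic $n\times\dots\times n$ subgrid $\B\subseteq\G$ on which all layers with height in $H$ are monotone in the same directions. The functions $f(\y,\cdot)$ with $\y\in\B$ are alike on $Q$, and $|Q|\ge n^2$. By the Erd\H{o}s--Szekeres theorem they all increase or all decrease on some $I\subseteq Q$ of size $n$. Then $f$ is monotone on $\B\times I$.
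\end{proof}

\section{Concluding Remarks}

The lower bound of Fishburn and Graham \cite{FG93} is $M_d(n)\ge n^{\Omega_d(n^{d-1})}$, so for $d\ge3$ an exponential gap remains. The first open case, where Theorem \ref{thm:better} gives $2^{n^{O(n)}}$, is the following.

\begin{qn}
Is $M_3(n)\le 2^{n^{O(1)}}$?
\end{qn}

Robust subarrays alone are unlikely to settle this. A random colouring shows that a $2$-robust $(d-1)$-dimensional array with $v$ points satisfies $v^{(d-1)n}\ge 2^{n^{d-1}-1}$, and the cost of making the layers alike in our argument is exponential in $v$.

\subsection{Lexicographic arrays}

An array is \emph{lex-monotone} if its points are ordered lexicographically after permuting the axes and reversing some of them. Define $L_d(n)$ like $M_d(n)$, but for lex-monotone subarrays. Let $F_d(n)$ be the corresponding number when the ambient array is assumed to be monotone, so that $L_d(n)\le M_d(F_d(n))$. It is shown in \cite{FG93,BST} that $F_2(n)\le2n^2-5n+4$, that $F_3(n)\le2^{(1+o(1))n}$, and that $F_d(n)\le2^{O_d(n^{d-2})}$ for $d\ge4$. We have not reproved these estimates. Inserting them into Theorem \ref{thm:main} gives all the upper bounds on $L_d(n)$ in \cite{BST}, with one exponential to spare when $d\ge4$, as in \cite{GKS}. Using Theorem \ref{thm:better} instead gives $L_3(n)\le2^{2^{2^{(1+o(1))n}}}$, where \cite{BST} has $2+o(1)$ in the top exponent.

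\begin{thebibliography}{99}

\bibitem{BV98} I. B\'ar\'any and P. Valtr, A positive fraction Erd\H{o}s--Szekeres theorem, \emph{Discrete Comput. Geom.} 19 (1998), 335--342.

\bibitem{BST} M. Buci\'c, B. Sudakov and T. Tran, Erd\H{o}s--Szekeres theorem for multidimensional arrays, \emph{J. Eur. Math. Soc.} 25 (2023), 2927--2947.

\bibitem{CJRT} R. A. \c{C}i\c{c}eksiz, Z. Jin, E. R\"aty and I. Tomon, Exponential Erd\H{o}s--Szekeres theorem for matrices, arXiv:2305.07003.

\bibitem{DS61} L. E. Dubins and E. H. Spanier, How to cut a cake fairly, \emph{Amer. Math. Monthly} 68 (1961), 1--17.

\bibitem{Erd64} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.

\bibitem{ER52} P. Erd\H{o}s and R. Rado, Combinatorial theorems on classifications of subsets of a given set, \emph{Proc. London Math. Soc.} (3) 2 (1952), 417--439.

\bibitem{ES35} P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} 2 (1935), 463--470.

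\bibitem{FG93} P. C. Fishburn and R. L. Graham, Lexicographic Ramsey theory, \emph{J. Combin. Theory Ser. A} 62 (1993), 280--298.

\bibitem{GKS} A. Gir\~ao, G. Kronenberg and A. Scott, A multidimensional Ramsey theorem, \emph{Discrete Analysis} 2024:21, 10 pp.

\bibitem{Lic} L. Lichev, A note on the Erd\H{o}s--Szekeres theorem in two dimensions, \emph{Electron. J. Combin.} 28(2) (2021), P2.23.

\bibitem{Mub} D. Mubayi, A note on multidimensional Ramsey numbers, arXiv:2501.02389.

\end{thebibliography}

\end{document}
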